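\documentclass[3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\yon}{\mathrm{y}}
\newcommand{\tri}{\mathbin{\triangleleft}}
\newcommand{\dW}{\mathsf{w}}
\newcommand{\dE}{\mathsf{e}}
\newcommand{\dS}{\mathsf{s}}
\newcommand{\dN}{\mathsf{n}}
\newcommand{\msgin}{\operatorname{in}}
\newcommand{\msgout}{\operatorname{out}}

\begin{document}

\begin{frontmatter}

\title{Undecidable Aggregation:\\ Determinacy of Conjunctive Queries under Bag Semantics}
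\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the answers to some counting queries determine the answer to
another. This is the determinacy problem for conjunctive queries under bag
semantics. Kwiecie\'n, Marcinkowski and Ostropolski-Nalewaja proved it
decidable for Boolean queries and left the general case open. We prove that it
is undecidable. In fact, there is a single connected view of directed graphs
such that the set of Boolean conjunctive queries it determines is
$\Pi^0_1$-complete. We also refute the conjecture of the same authors that
determinacy under bag semantics implies determinacy under set semantics. The
proof treats querying and aggregation as composable operations, and builds its
counterexamples from a cofree coalgebra for a polynomial comonad.
\end{abstract}

\begin{keyword}
aggregation \sep conjunctive queries \sep bag semantics \sep determinacy \sep
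polynomial comonads \sep Wang tiles
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper is about what can be deduced from counts. To say which counts,
suppose we have a table $E$ of flights, with $E(x,y)$ the number of flights
from $x$ to $y$. We can tabulate the trips with two legs, or count the round
trips with three:
\[
  (x,z)\;\mapsto\;\sum_y E(x,y)E(y,z)
  \qquad\text{and}\qquad
  \sum_{x,y,z}E(x,y)E(y,z)E(z,x).
\]
Each formula multiplies some table entries and then sums out some variables.
Such a formula is a \emph{conjunctive query}. The variables that remain are
\emph{free}, and a query with no free variables is \emph{Boolean}. Under
\emph{set semantics} one records only where the result is nonzero. Under
\emph{bag semantics} one keeps the numbers, as a database system does when
asked to group and count.

Now suppose the tables are hidden, and we are shown only the answers to a few
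queries, called \emph{views}. The views \emph{determine} a further query if any
two finite databases that agree on the views also agree on that query. This can
happen when the query is not assembled from the views. For example, read three
binary tables $A,B,C$ as matrices. The views $AB$, $B$ and $BC$ determine
$ABC$, because if $A',B',C'$ give the same views then
\[
  ABC=A'B'C=A'BC=A'B'C'.
\]
Is there an algorithm that recognizes determinacy? We will show that there is
not:

\begin{center}
  \emph{Determinacy of conjunctive queries under bag semantics is undecidable.}
\end{center}

This remains so when the database is a directed graph, the query is Boolean,
and there is just one view, which is fixed in advance
(Theorem~\ref{thm.main}).

\subsection{From sets to bags}

Under set semantics, determinacy was studied systematically by Nash, Segoufin
and Vianu \cite{NSV}, and Gogacz and Marcinkowski proved it undecidable for
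conjunctive queries \cite{GM15,GM16}. Results about sets seldom transfer to
bags, as Chaudhuri and Vardi observed \cite{CV}. Here the difficulty is that
two databases with the same views as sets need not have the same views as bags.

The bag problem was taken up by Kwiecie\'n, Marcinkowski and
Ostropolski-Nalewaja \cite{KMO}, whose work is the closest to ours. They proved
it decidable when the views and the query are all Boolean, and also when they
are all path queries, as in the example above. They proved it undecidable for
\emph{unions} of Boolean conjunctive queries. They posed the case of
conjunctive queries with free variables as an open problem, and they
conjectured that for conjunctive queries bag determinacy implies set
determinacy \cite[Section~1.2]{KMO}. We settle both questions. The conjecture
fails for a simple reason (Proposition~\ref{prop.conjecture}), so most of the
paper concerns the first.

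The undecidability result of \cite{KMO}, like those for bag containment in
\cite{IR,JKV,MO}, encodes Hilbert's tenth problem. Such an encoding needs
either unions, to add up monomials, or some control over the shape of the
database. We have no unions, and little control: a conjunctive query preserves
products, so a counterexample to determinacy remains one after multiplication
by any database on which the query is nonzero. We therefore use a different
source of undecidability.

\subsection{Aggregation and tilings}

Our language comes from Spivak, Garner and Fairbanks \cite{SGF}, who treat
querying and aggregation in one compositional setting. There a schema is a
polynomial comonad, which by Ahman and Uustalu \cite{AU} is a small category,
and a database is a coalgebra for it. A conjunctive query is a representable
functor, and aggregation is a functor on finite sets. Determinacy is not
considered in \cite{SGF}, but three of our steps can be phrased in this setting. Functoriality
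of aggregation lets us evaluate one large query in two ways; a cofree coalgebra
supplies the counterexamples; and a data migration functor carries the result
to graphs.

The mechanism is already visible in dimension one. Suppose that nonnegative
square matrices satisfy
\[
  A'B'=\beta\,AB\qquad\text{and}\qquad B'A'=\gamma\,BA
\]
for some $\beta,\gamma>0$. Apart from its ends, a long product $ABAB\cdots$ can
be bracketed into copies of $AB$ or into copies of $BA$. So its growth rate,
the spectral radius of $AB$, is multiplied both by $\beta$ and by $\gamma$.
Hence $\beta=\gamma$ unless $AB$ is nilpotent.

In dimension two, the long product becomes a square grid, and the two
bracketings become grouping by cells and grouping by vertices. We place a set
$T$ of Wang tiles in the query. If $T$ tiles the plane, then large grids have
nonzero counts, and two scalars are forced to agree as above. The converse is
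the harder half:

\begin{center}
  \emph{If $T$ does not tile the plane, then finite databases can make the two
  scalars differ.}
\end{center}

To prove it, we turn the absence of a tiling into an exact identity among local
weights on infinite trees. Truncating the trees gives two finite databases with
the same view. The query may vanish on both, and we repair this by a change of
basis which keeps the views equal and makes all the relevant table entries
positive.

\subsection{Plan of the paper}

In Section~\ref{sec.queries} we define aggregate queries and determinacy, and
refute the conjecture. In Section~\ref{sec.view} we write down the view, attach
a query to each tile set, and show that a tiling yields determinacy.

The next two sections treat a tile set with no tiling.
Section~\ref{sec.abstract} finds the local weights in a cofree coalgebra, and
Section~\ref{sec.concrete} turns them into a pair of finite databases. Finally,
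in Section~\ref{sec.undecidable} we pass to directed graphs and prove the main
theorem. The only substantial result we assume is Berger's theorem on the
domino problem.

\subsection{Notation}

\begin{notation}
We write $\yon^S$ for the functor $X\mapsto X^S$ on sets, and $\tri$ for
composition of polynomial functors. For a category $c$, a \emph{$c$-set} is a
functor $c\to\mathbf{Set}$. Disjoint union is denoted $+$. For functions
$f\colon X\to\rr$ and $g\colon Y\to\rr$, we write $f\otimes g$ for the function
$(x,y)\mapsto f(x)g(y)$. A set is $\Pi^0_1$ if its complement is recursively
enumerable, and completeness refers to many-one reductions.
\end{notation}

\subsection{Acknowledgements}

Several of our tools are borrowed. Changing basis along the wires of a network
is the holographic transformation of Valiant \cite{Valiant}, and letting that
change of basis degenerate is a standard device in the theory of tensors
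\cite{Strassen}. Tilings were used to prove undecidability results about tensor
networks by Scarpa et al.\ \cite{Scarpa}. Proposition~\ref{prop.angles} is in
the spirit of the homological obstructions to tiling in \cite{CGG}. The
boundary estimate in Lemma~\ref{lem.growth} is the usual one for thermodynamic
limits \cite{Ruelle}, and the encoding in Lemma~\ref{lem.graphs} uses the
classical method of rigid gadgets \cite{PT}.

\section{Aggregate queries}\label{sec.queries}

In this section, we set up databases, queries and determinacy. It will be
convenient to allow real multiplicities, as in the annotated relations of
\cite{GKT}, and to return to whole numbers at the end.

\subsection{Schemas and instances}

A \emph{schema} is a finite set of symbols $R$, each with an arity $r\geq1$. We
identify it with the category $c$ having an object $V$ of values, an object for
each symbol $R$, and $r$ arrows $R\to V$. A finite $c$-set $X$ is a \emph{bag
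database}: it has a set $X(R)$ of rows for each symbol, and distinct rows may
hold the same values. It is a \emph{set database} if each map
$X(R)\to X(V)^r$ is injective.

\begin{definition}[Aggregation]
Let $\pi\colon I\to J$ be a function between finite sets. The \emph{aggregate}
of $f\colon I\to\rr$ along $\pi$ is the function $\pi_!f\colon J\to\rr$ given
by $(\pi_!f)(j)=\sum_{\pi(i)=j}f(i)$.
\end{definition}

This is the aggregation functor of \cite[Section~8]{SGF} for the monoid
$(\rr,0,+)$. Its functoriality, $(\pi'\circ\pi)_!=\pi'_!\circ\pi_!$, says that
we may sum in stages.

\begin{definition}[Instance]
An \emph{instance} $D$ of a schema consists of a finite set $V$ and a function
$R\colon V^r\to\rr_{\geq0}$ for each symbol $R$ of arity $r$.
\end{definition}

A bag database $X$ gives an instance by aggregating the constant $1$ along each
map $X(R)\to X(V)^r$. In this way bag databases correspond to the instances with
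entries in $\nn$, and set databases to those with entries in $\{0,1\}$.

\begin{definition}[Conjunctive query]\label{def.query}
A \emph{conjunctive query} is a finite $c$-set $Q$ with a list of $k$ distinct
elements of $Q(V)$. We call the elements of $Q(V)$ \emph{variables}, the listed
ones \emph{free}, and the others \emph{bound}. We call the rows of $Q$
\emph{atoms}, and require every variable to occur in an atom. The \emph{answer}
to $Q$ on an instance $D$ is the function $Q(D)\colon V^k\to\rr_{\geq0}$
obtained by aggregating
\[
  \varphi\;\mapsto\prod_{\text{atoms }R(x_1,\dots,x_r)}
  R\bigl(\varphi(x_1),\dots,\varphi(x_r)\bigr)
\]
along the restriction map $V^{Q(V)}\to V^k$.
\end{definition}

In other words, on a bag database $X$ we apply the representable functor
$\operatorname{Hom}(Q,-)$, group the results by the free variables, and count.
We usually specify a query by the formula for its answer.

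We write $Q\otimes Q'$ for the disjoint union of two queries, so that
$(Q\otimes Q')(D)=Q(D)\otimes Q'(D)$. We write $\overline Q$ for the Boolean
query obtained by binding all the variables of $Q$. Since each variable occurs
in an atom, extending an instance by zero to a larger set of values extends
every answer by zero. So we may always assume that two instances have the same
set of values.

\subsection{Composition of queries}

Let $c$ and $c'$ be schemas. Suppose that for each symbol $R$ of $c$, of arity
$r$, we are given a query $\Gamma_R$ over $c'$ with $r$ free variables. An
instance $D$ of $c'$ then migrates to an instance $\Gamma D$ of $c$, with the
same values and with tables $\Gamma_R(D)$. In the other direction, a query $Q$
over $c$ gives a query $Q\tri\Gamma$ over $c'$: replace each atom
$R(x_1,\dots,x_r)$ by a copy of $\Gamma_R$, with $x_1,\dots,x_r$ for its free
variables and with fresh bound variables.

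\begin{lemma}[Substitution]\label{lem.subst}
We have $(Q\tri\Gamma)(D)=Q(\Gamma D)$.
\end{lemma}
This is the counting form of the composition of conjunctive data migration
functors in \cite[Sections~3.2 and~6]{SGF}.
\begin{proof}
Aggregate first along the map that forgets the fresh variables. Different atoms
of $Q$ have disjoint sets of fresh variables. By distributivity, the result is
the product over the atoms of $Q$ of the corresponding entries of the tables
$\Gamma_R(D)$. Aggregating the rest of the way gives $Q(\Gamma D)$.
\end{proof}

\subsection{Determinacy}

\begin{definition}[Determinacy]
Queries $v_1,\dots,v_k$ \emph{determine} a query $q$ over a class of instances
if, for all $D,D'$ in that class,
\[
  v_i(D)=v_i(D')\text{ for all }i
  \qquad\text{implies}\qquad q(D)=q(D').
\]
\end{definition}

Determinacy over set databases is the \emph{bag determinacy} of \cite{KMO}: the
tables are sets, and the answers are bags. \emph{Set determinacy} is the same
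condition over set databases with every answer replaced by its support. Set
determinacy does not imply bag determinacy \cite[Example~2]{KMO}. The converse
implication, conjectured there, also fails.

\begin{proposition}[Bag determinacy does not imply set determinacy]
\label{prop.conjecture}
Let $A$ be a binary symbol and let $C,H$ be unary. The three views
\[
  A(x,y),\qquad C(x),\qquad y'\mapsto\sum_{x,y}A(x,y')A(x,y)H(y)
\]
determine the Boolean query $q=\sum_{x,y}C(x)A(x,y)H(y)$ over all instances.
They do not determine it under set semantics.
\end{proposition}
\begin{proof}
In matrix notation the views are $A$, $C$ and $A^\top\!AH$, and the query is
$C^\top\!AH$. If $A^\top\!A(H-H')=0$, then $\|A(H-H')\|^2=0$, and so $AH=AH'$.
This proves the first claim.

For the second, take $A=\{(1,3),(1,4),(2,4)\}$ and $C=\{2\}$, and compare
$H=\{3\}$ with $H'=\{4\}$. The third view has support $\{3,4\}$ in both cases,
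while $q$ is $0$ in the first case and $1$ in the second.
\end{proof}

\section{Cells and blocks}\label{sec.view}

In this section, we define our view and our family of queries, and prove the
first half of the reduction. Until Section~\ref{sec.undecidable} the schema has
two symbols, $P$ of arity $8$ and $H$ of arity $1$.

\subsection{The view}

We picture an atom $P(w,e,s,n;z_1,z_2,z_3,z_4)$ as a square \emph{cell}. Its
first four arguments sit on the west, east, south and north sides. Its last four
sit in the north-east, north-west, south-east and south-west corners, in that
order. Adjacent cells will share a side variable, but never a corner variable.
The table $H$ supplies weights for the corners.

A \emph{block} is a $2\times2$ array of cells. We number its south-west,
south-east, north-west and north-east cells $1,2,3,4$, so that corner $i$ of
cell $i$ lies at the center (Figure~\ref{fig.view}).

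\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.3]
  \draw (0,.25) rectangle (1.5,1.75);
  \foreach \x/\y in {1.38/1.63,.12/1.63,1.38/.37,.12/.37}
    \fill (\x,\y) circle (.05);
  \node at (1.15,1.42) {$z_1$};
  \node at (.35,1.42) {$z_2$};
  \node at (1.15,.58) {$z_3$};
  \node at (.35,.58) {$z_4$};
  \node[left] at (0,1) {$w$};
  \node[right] at (1.5,1) {$e$};
  \node[below] at (.75,.25) {$s$};
  \node[above] at (.75,1.75) {$n$};
  \draw (4,0) rectangle (6,2);
  \draw[very thick] (5,0)--(5,2) (4,1)--(6,1);
  \foreach \x/\y in {4.87/.87,5.13/.87,4.87/1.13,5.13/1.13}
    \fill (\x,\y) circle (.05);
  \node at (4.45,.45) {$1$};
  \node at (5.55,.45) {$2$};
  \node at (4.45,1.55) {$3$};
  \node at (5.55,1.55) {$4$};
\end{tikzpicture}
\caption{The queries $U$ (left) and $B$ (right). A dot is a corner weighted by
$H$. Dots and thick edges are summed out.}\label{fig.view}
\end{figure}

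\begin{definition}[The view]\label{def.view}
The \emph{cell query} $U$ is
\[
  U(w,e,s,n)=\sum_{z_1,\dots,z_4}P(w,e,s,n;z_1,z_2,z_3,z_4)\prod_{i=1}^4H(z_i).
\]
Writing $z^i=(z^i_1,\dots,z^i_4)$, the \emph{block query} $B$ is
\[
  \sum P(w_1,x,s_1,y;z^1)\,P(x,e_2,s_2,y';z^2)\,
       P(w_3,x',y,n_3;z^3)\,P(x',e_4,y',n_4;z^4)\prod_{i=1}^4H(z^i_i),
\]
where the sum is over the inner edges $x,x',y,y'$ and the central corners
$z^i_i$. The other $20$ variables are free. Regarding $P$ itself as a query
with $8$ free variables, we put
\[
  v=P\otimes U\otimes B.
\]
\end{definition}

Thus $v$ has $32$ free variables. When its answer is nonzero, it reveals each
of $P$, $U$ and $B$ up to a scalar, and the three scalars have product $1$.

\subsection{The queries}

A \emph{tile set} is a finite nonempty set $T\subseteq K^4$, where $K$ is the
set of \emph{colors} occurring in $T$. A tile lists the colors of its west,
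east, south and north sides. A quadruple $(t_1,t_2,t_3,t_4)$ of tiles is a
\emph{valid block} if, when $t_i$ is placed in cell $i$, the colors agree
across all four inner edges. We say that $T$ \emph{tiles the plane} if there is
a function $\zz^2\to T$ all of whose $2\times2$ blocks are valid.

\begin{theorem}[Berger \cite{Berger}]\label{thm.berger}
From a Turing machine one can compute a tile set that tiles the plane if and
only if the machine does not halt on the empty input.
\end{theorem}

\begin{remark}[Padding]\label{rem.padding}
We may assume that these tile sets have a valid block. Indeed, color the twelve
edges of a block with twelve new colors, and add its four tiles. Each has a side
that matches nothing, so none can occur in a tiling of the plane.
\end{remark}

\begin{definition}[The query of a tile set]\label{def.qT}
Let $U_T$ be the Boolean query with one variable for each color and one copy of
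$U$ for each tile:
\[
  U_T=\sum_{\varphi\colon K\to V}\;\prod_{(w,e,s,n)\in T}
  U\bigl(\varphi(w),\varphi(e),\varphi(s),\varphi(n)\bigr).
\]
This is a conjunctive query by Lemma~\ref{lem.subst}. We put
\[
  q_T=U_T\otimes\overline B^{\,\otimes(|T|+1)}\otimes
  \overline P^{\,\otimes(|T|-1)}.
\]
\end{definition}

The exponents are chosen for the following calculation. Suppose that
\begin{equation}\label{eqn.scalars}
  P(D')=\alpha P(D),\qquad U(D')=\beta U(D),\qquad B(D')=\gamma B(D),
  \qquad\alpha\beta\gamma=1,
\end{equation}
with $\alpha,\beta,\gamma>0$. Then $v(D')=v(D)$, and
\begin{equation}\label{eqn.ratio}
  q_T(D')=\beta^{|T|}\gamma^{|T|+1}\alpha^{|T|-1}\,q_T(D)
  =\frac{\gamma}{\alpha}\,q_T(D).
\end{equation}

\subsection{From tilings to determinacy}

We write $(P,H)$ for the instance with tables $P$ and $H$.

\begin{lemma}[Two ways to aggregate a grid]\label{lem.growth}
Suppose that $T$ tiles the plane and that $U_T(P,H)>0$. If
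\[
  U(P,H')=\beta\,U(P,H)\qquad\text{and}\qquad B(P,H')=\gamma\,B(P,H)
\]
with $\beta,\gamma>0$, then $\beta=\gamma$.
\end{lemma}
\begin{proof}
Consider an $N\times N$ grid of cells. Take a variable for each edge, including
the boundary edges, and four corner variables for each cell. Given a weight
function $V\to\rr_{\geq0}$ for each corner, multiply the entries of $P$ at all
cells by the weights at all corners, and sum over all variables. Let $a_N(H)$
be the result when every corner is weighted by $H$. Let $b_N(H)$ be the result
when the corners at interior vertices of the grid are weighted by $H$ and the
others by the constant $1$.

Summing out the corners first expresses $a_N(H)$ as a sum of products of $N^2$
entries of $U(P,H)$. Hence
\begin{equation}\label{eqn.cells}
  a_N(H')=\beta^{N^2}a_N(H).
\end{equation}
Now fix an interior vertex. The four edge variables and four corner variables
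at that vertex occur only in the four surrounding cells and in the weights of
those four corners. If these weights are $H$, then summing out the eight
variables first yields an entry of $B(P,H)$, times factors that do not involve
these four weights. So changing the four weights from $H$ to $H'$ multiplies
the total by $\gamma$, whatever the weights at the other corners. Doing this
one vertex at a time gives
\begin{equation}\label{eqn.vertices}
  b_N(H')=\gamma^{(N-1)^2}b_N(H).
\end{equation}

We next compare $a_N$ and $b_N$. Let $L\geq1$ bound $|V|$ and all entries of
$P$, $H$ and $H'$. For $J\in\{H,H'\}$ we have
\begin{equation}\label{eqn.bounds}
  a_N(J)\leq L^{13N^2},\qquad
  a_N(J)\leq L^{8N}b_N(J),\qquad
  b_{N+2}(J)\leq L^{13(4N+4)}a_N(J).
\end{equation}
The first holds because each cell accounts for five factors and at most eight
variables. The second holds because $8N-4$ corners lie at boundary vertices.
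For the third, apply the same count as in the first to the $4N+4$ cells in the
outer ring of the larger grid. What remains is an $N\times N$ grid with every
corner weighted by $J$.

Finally we use the tiling. Since $U_T(P,H)>0$, there are $\varphi\colon K\to V$
and $\kappa>0$ such that $U(P,H)$ is at least $\kappa$ at the image under
$\varphi$ of every tile. Applying $\varphi$ to an $N\times N$ piece of a tiling
gives $a_N(H)\geq\kappa^{N^2}$. By \eqref{eqn.cells} and \eqref{eqn.bounds},
all the $a_N(J)$ and $b_N(J)$ are positive, and
\[
  \rho(J):=\limsup_N\frac{\log a_N(J)}{N^2}
  =\limsup_N\frac{\log b_N(J)}{N^2}
\]
is finite. Equation \eqref{eqn.cells} gives $\rho(H')=\rho(H)+\log\beta$, and
\eqref{eqn.vertices} gives $\rho(H')=\rho(H)+\log\gamma$.
\end{proof}

\begin{proposition}[Tilings give determinacy]\label{prop.yes}
If $T$ tiles the plane, then $v$ determines $q_T$ over all instances.
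\end{proposition}
\begin{proof}
Let $D=(P,H)$ and $D'=(P',H')$ satisfy $v(D)=v(D')$. If $q_T$ vanishes on both
we are done, so by symmetry assume $q_T(D)>0$. Then $U_T(D)>0$, and $P(D)$,
$U(D)$ and $B(D)$ are all nonzero. Two equal nonzero tensor products have
proportional factors, so \eqref{eqn.scalars} holds. The scalars are positive
because all answers are nonnegative.

The query $U$ has one $P$-atom and $B$ has four. As $P=\alpha^{-1}P'$, we get
\[
  U(P,H')=\alpha^{-1}\beta\,U(P,H)
  \qquad\text{and}\qquad
  B(P,H')=\alpha^{-4}\gamma\,B(P,H).
\]
Lemma~\ref{lem.growth} gives $\gamma=\alpha^3\beta$. Together with
$\alpha\beta\gamma=1$ this gives $\gamma^2=\alpha^2$. So $\gamma=\alpha$, and
$q_T(D')=q_T(D)$ by \eqref{eqn.ratio}.
\end{proof}

\section{Building a counterexample, abstractly}\label{sec.abstract}

In this section and the next, $T$ is a tile set that has a valid block but does
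not tile the plane. We want to reweight the corners so that every cell loses a
factor $\lambda$ and every valid block gains one. Taking logarithms, we need
integer \emph{angles} at the corners which sum to $-1$ around each cell and to
$+1$ around the center of each valid block.

On a tiled torus this would be impossible, since the angles would have two
different totals. We will see that without a tiling it is always possible,
provided an angle may depend on the surroundings of its cell.

\subsection{The cofree coalgebra}

Let $G$ be the free group on $\dE$ and $\dN$. Put $\dW=\dE^{-1}$ and
$\dS=\dN^{-1}$, and call the elements of $\Delta=\{\dW,\dE,\dS,\dN\}$
\emph{directions}. As a one-object category, $G$ is the polynomial comonad
$\yon^G$, whose coalgebras are the $G$-sets. The cofree coalgebra on $T$ is
\[
  X=\yon^G\tri T=T^G,\qquad\text{with action}\qquad(xu)(u')=x(uu').
\]
A point $x\in X$ records the tile found at the end of every possible walk from
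a given cell. Neighboring tiles need not match, and a walk around a block need
not return to its starting point. We give $X$ the product topology, so that it
is compact and Hausdorff and $G$ acts by homeomorphisms.

\begin{definition}[Flat point]
A point $x\in X$ is \emph{flat} if $x\dE\dN=x\dN\dE$ and
$\bigl(x(1),x(\dE),x(\dN),x(\dE\dN)\bigr)$ is a valid block.
\end{definition}

Both conditions are closed, so the flat points form a closed set
$Y\subseteq X$.

\begin{lemma}[No orbit is flat]\label{lem.escape}
For every $x\in X$ there is some $u\in G$ with $xu\notin Y$.
\end{lemma}
\begin{proof}
If the orbit of $x$ were contained in $Y$, then $\dE$ and $\dN$ would commute
on it. The function $(i,j)\mapsto(x\dE^i\dN^j)(1)$ would then be a tiling of
the plane.
\end{proof}

\subsection{Angles}

\begin{proposition}[Angles]\label{prop.angles}
There are locally constant functions $\omega_1,\dots,\omega_4\colon X\to\zz$
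such that
\begin{align}
  \omega_1(x)+\omega_2(x)+\omega_3(x)+\omega_4(x)&=-1
  &&\text{for all }x\in X,\label{eqn.angle_cell}\\
  \omega_1(x)+\omega_2(x\dE)+\omega_3(x\dN)+\omega_4(x\dE\dN)&=1
  &&\text{for all }x\in Y.\label{eqn.angle_block}
\end{align}
\end{proposition}
The idea is that every point sends one unit of mass along a walk of bounded
length to a point that is not flat.
\begin{proof}
Let $C$ be the group of locally constant functions $X\to\zz$. For $f\in C$ and
$u\in G$, write $f^u(x)=f(xu)$. Consider the subgroup
\[
  I=\{\,f-f^{\dE}+g-g^{\dN}\mid f,g\in C\,\}.
\]
Those $u\in G$ for which $f^u\equiv f$ modulo $I$ for all $f\in C$ form a
subgroup. It contains $\dE$ and $\dN$, so it is all of $G$.

By Lemma~\ref{lem.escape}, the open sets $\{x\mid xu\notin Y\}$ cover $X$.
Since $X$ is compact and has a basis of clopen sets, there are a finite clopen
partition $A_1,\dots,A_k$ of $X$ and elements $u_j\in G$ with
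$A_ju_j\cap Y=\varnothing$. Passing to indicator functions,
\[
  1=\sum_j\mathbf 1_{A_j}\equiv\sum_j\mathbf 1_{A_ju_j}\pmod I,
\]
and the last sum vanishes on $Y$. So there are $f,g\in C$ with
\[
  f(x)-f(x\dE)+g(x)-g(x\dN)=1\qquad\text{for all }x\in Y.
\]
Now take $\omega_1=2f+2g$, $\omega_2=-2f$, $\omega_3=-2g$ and $\omega_4=-1$.
\end{proof}

By compactness we may fix $r\geq1$ such that each $\omega_i(x)$ depends only on
the values of $x$ at words of length at most $r$. We also fix a finite set
$Z\subseteq\zz$ containing all values of the $\omega_i$.

\section{Building a counterexample, concretely}\label{sec.concrete}

We now turn the angles into finite tables. A cell will learn its surroundings
from messages passed across its four sides.

\subsection{Trees as messages}

Let $p=T\yon^3$, and let $M_k=p^{\tri k}\tri1$. Thus $M_0=1$ and
$M_{k+1}=T\times M_k^3$, and an element of $M_k$ is a $T$-labeled ternary tree
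with $k$ layers. The limit $M_\infty$ along the truncation maps
$M_{k+1}\to M_k$ is the set of infinite such trees, and
$M_\infty\cong T\times M_\infty^3$. These trees are the positions of the cofree
comonad on $p$; see \cite{NS}.

Fix an order on $\Delta$. A cell with tile $t$ that receives a tree $m_d$ from
each direction $d$ sends in direction $d$ the tree
\[
  \msgout_d(t,m)=\bigl(t,(m_{d'})_{d'\neq d}\bigr).
\]
This makes sense for trees in $M_\infty$. It also makes sense for trees in
$M:=M_r$, if we truncate the result to $r$ layers. In both cases:
\begin{equation}\label{eqn.guarded}
  \text{the first $k$ layers of $\msgout_d(t,m)$ depend only on $t$ and the
  first $k-1$ layers of the $m_{d'}$.}
\end{equation}

For $x\in X$, define trees $\msgin_d(x)\in M_\infty$, layer by layer, by
\[
  \msgin_d(x)=\bigl(x(d),(\msgin_{d'}(xd))_{d'\neq d^{-1}}\bigr).
\]
This tree lists the values of $x$ at the reduced words beginning with $d$, with
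words of length $k$ in layer $k$. Hence $x\mapsto(x(1),\msgin(x))$ is a
bijection $X\cong T\times M_\infty^\Delta$, which we treat as an
identification. For $x,x'\in X$ we then have
\begin{equation}\label{eqn.neighbors}
  x'=xd\qquad\Longleftrightarrow\qquad
  \msgin_d(x)=\msgout_{d^{-1}}(x')\quad\text{and}\quad
  \msgin_{d^{-1}}(x')=\msgout_d(x).
\end{equation}
The forward implication is the definition of $\msgin$, applied to $(x,d)$ and
to $(xd,d^{-1})$. The reverse follows because $\msgout_{d^{-1}}(x')$ and
$\msgin_{d^{-1}}(x')$ together determine $x'$.

\begin{definition}[State]
A \emph{state} is a pair $(t,m)\in T\times M^\Delta$. Four states placed in the
cells of a block are \emph{consistent} if, across each inner edge and in both
directions, the tree received by one cell is the tree sent by the other.
\end{definition}

By the choice of $r$, each angle $\omega_i(x)$ depends only on the state
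obtained by truncating $x$. We may therefore write $\omega_i(t,m)$.

\begin{lemma}[Consistent blocks lift]\label{lem.lift}
If the states $(t_i,m^i)$, $1\leq i\leq4$, are consistent and
$(t_1,\dots,t_4)$ is a valid block, then $\sum_i\omega_i(t_i,m^i)=1$.
\end{lemma}
\begin{proof}
Eight trees enter the block from outside. Extend each arbitrarily to an element
of $M_\infty$. Consistency is a system of eight equations for the eight trees
crossing inner edges. By \eqref{eqn.guarded}, it defines their $k$th layers in
terms of their earlier layers, the tiles, and the outside trees. So it has a
unique solution in $M_\infty$, and a unique solution in $M$, and the former
truncates to the latter.

We obtain points $x_1,\dots,x_4\in X$ truncating to the given states. By
\eqref{eqn.neighbors} they satisfy $x_2=x_1\dE$, $x_3=x_1\dN$ and
$x_4=x_2\dN=x_3\dE$. Thus $x_1$ is flat, and \eqref{eqn.angle_block} applies.
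\end{proof}

\subsection{Two instances with the same view}

Our set of values will be
\[
  V=(K\times M\times M)+Z.
\]
An element $(\kappa,a,b)$ of the first summand is an \emph{edge value}. It
consists of a color $\kappa$, a tree $a$ traveling east or north, and a tree $b$
traveling west or south. So a cell receives $a$ and sends $b$ on its west and
south sides, and sends $a$ and receives $b$ on its east and north sides. Four
edge values around a cell thus amount to four colors $t\in K^4$, four incoming
trees $m\in M^\Delta$, and four outgoing trees $o\in M^\Delta$.

\begin{definition}[The instance of a family of matrices]
Let $W=(W_t)_{t\in T}$ be a family of nonnegative matrices with rows indexed by
$m\in M^\Delta$ and columns by $(o,z)\in M^\Delta\times Z^4$, and let
$h\colon Z\to\rr_{\geq0}$. The instance $D(W,h)$ has the following tables.
\begin{itemize}
\item At four edge values $(t,m,o)$ with $t\in T$, and corners $z\in Z^4$, the
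  table $P$ has entry $W_t(m;o,z)$. All its other entries are $0$.
\item The table $H$ is $h$ on $Z$ and $0$ on edge values.
\end{itemize}
\end{definition}

From now on, $W$ denotes the family that runs our rules: $W_t(m;o,z)$ is $1$ if
$o_d=\msgout_d(t,m)$ for all $d$ and $z_i=\omega_i(t,m)$ for all $i$, and is
$0$ otherwise. For $\lambda>0$, let $h_\lambda(z)=\lambda^z$.

\begin{lemma}[Reweighting]\label{lem.reweight}
The instances $D_\lambda=D(W,h_\lambda)$ satisfy
\[
  U(D_\lambda)=\lambda^{-1}U(D_1)\qquad\text{and}\qquad
  B(D_\lambda)=\lambda\,B(D_1).
\]
\end{lemma}
\begin{proof}
A nonzero term in the sum defining $U(D_\lambda)$ comes from a state $(t,m)$
and equals $\lambda^{\sum_i\omega_i(t,m)}$. This is $\lambda^{-1}$ by
\eqref{eqn.angle_cell}. A nonzero term in the sum defining $B(D_\lambda)$ comes
from four states. Since adjacent cells share an edge value, these states are
consistent and their tiles form a valid block. The term equals
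$\lambda^{\sum_i\omega_i(t_i,m^i)}$, which is $\lambda$ by
Lemma~\ref{lem.lift}. In both sums, the set of nonzero terms does not depend on
$\lambda$.
\end{proof}

So all the $D_\lambda$ have the same view. We are not finished, because $U_T$
may vanish on them. A nonzero term of $U_T$ must assign a single edge value to
each color, whereas the trees on an edge are meant to vary with its
surroundings.

\subsection{Change of basis}

Let $S$ be an invertible matrix indexed by $M$, and $S'$ an invertible matrix
indexed by $Z$. Put
\[
  \widetilde W_t=(S^{-1})^{\otimes4}\;W_t\;
  \bigl(S^{\otimes4}\otimes S'^{\,\otimes4}\bigr)
  \qquad\text{and}\qquad
  \widetilde h_\lambda=S'^{-1}h_\lambda.
\]

\begin{lemma}[Invariance]\label{lem.invariance}
If the $\widetilde W_t$, $\widetilde h_1$ and $\widetilde h_\lambda$ are
nonnegative, then the two identities of Lemma~\ref{lem.reweight} hold for
$\widetilde D_\lambda=D(\widetilde W,\widetilde h_\lambda)$ and
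$\widetilde D_1=D(\widetilde W,\widetilde h_1)$.
\end{lemma}
\begin{proof}
Consider $B$, and fix the colors of the outer edges. Summing over the inner
colors writes the answer as a sum over the valid blocks with those outer
colors. In the summand for one block, expand each of the four matrices
$\widetilde W_{t_i}$ by its definition.

Each tree on an inner edge is a column index of one of these matrices and a row
index of another, and occurs nowhere else. Summing it out produces the factor
$SS^{-1}$, which is the identity. Summing out a central corner produces
$S'\widetilde h_\lambda=h_\lambda$. What remains is the corresponding summand
of $B(D_\lambda)$, with $S^{-1}$ applied to each free incoming tree, $S^\top$
to each free outgoing tree, and $S'^\top$ to each free corner.

Thus $B(\widetilde D_\lambda)$ is the image of $B(D_\lambda)$ under a linear
map that does not depend on $\lambda$. The same holds for $U$, where only
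corners are summed out. Now apply Lemma~\ref{lem.reweight}.
\end{proof}

The matrices $W_t$ have just one nonzero entry in each row. Nevertheless,
\eqref{eqn.guarded} lets us make them all nearly constant at once.

\begin{proposition}[Positivity]\label{prop.positive}
There are invertible rational matrices $S$ and $S'$, with $S'$ fixing the
constant functions, such that every entry of every $\widetilde W_t$ is strictly
positive.
\end{proposition}
\begin{proof}
For $0\leq k\leq r$, let $F_k\subseteq\qq^M$ consist of the functions that
factor through the truncation $M\to M_k$, and let $F_{-1}=0$. So $F_0$ consists
of the constants and $F_r=\qq^M$. Say that a function on $M$ has \emph{level}
$k$ if it lies in $F_k$ and is orthogonal to $F_{k-1}$. For $k\geq1$, this
orthogonality says that its aggregate along $M\to M_{k-1}$ is zero. Say that a
function on $Z$ has level $0$ if it is constant, and level $r+1$ if its sum is
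zero. Each of $\qq^M$ and $\qq^Z$ is the direct sum of its levels, and every
function of positive level has mean zero.

Put $\delta_k=5^k-1$, so that $\delta_0=0$ and $\delta_k>4\delta_{k-1}$ for
$k\geq1$. For a rational $0<\varepsilon<1$, let $S$ and $S'$ multiply level $k$
by $\varepsilon^{\delta_k}$. We claim that, for every $t$ and every function
$\psi$ on $M^\Delta\times Z^4$,
\begin{equation}\label{eqn.limit}
  \widetilde W_t\psi\;\longrightarrow\;
  \text{the constant function with value the mean of }\psi
  \qquad\text{as }\varepsilon\to0.
\end{equation}

By linearity we may assume that $\psi$ is a tensor product of eight functions,
each of a single level. Let $k$ be the greatest of these levels. Note that
\[
  (W_t\psi)(m)=\psi\bigl(\msgout(t,m),\omega(t,m)\bigr).
\]
If $k=0$, then $\psi$ is constant and $\widetilde W_t\psi$ is the same
constant.

Suppose $k\geq1$, so that $\psi$ has mean zero. The matrix
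$S^{\otimes4}\otimes S'^{\,\otimes4}$ multiplies $\psi$ by $\varepsilon^a$ for
some $a\geq\delta_k$. Next, $W_t\psi$ lies in $F_{k-1}^{\otimes4}$. This is
trivial for $k=r+1$. For $k\leq r$ it follows from \eqref{eqn.guarded}, because
$\psi$ then depends only on the first $k$ layers of the outgoing trees. So
$W_t\psi$ is a sum, independent of $\varepsilon$, of tensor products of four
functions of levels at most $k-1$. The matrix $(S^{-1})^{\otimes4}$ multiplies
each of these by $\varepsilon^{-b}$ for some $b\leq4\delta_{k-1}$. Since $a>b$,
we get $\widetilde W_t\psi\to0$, which proves \eqref{eqn.limit}.

Taking $\psi$ to be the indicator of a column, we see that every entry of every
$\widetilde W_t$ tends to $|M|^{-4}|Z|^{-4}$. Any small enough rational
$\varepsilon$ will therefore do.
\end{proof}

\begin{proposition}[No tiling gives a counterexample]\label{prop.no}
If $T$ has a valid block but does not tile the plane, then there are bag
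databases $D,D'$ with $v(D)=v(D')$ and $q_T(D)\neq q_T(D')$.
\end{proposition}
\begin{proof}
Choose $S$ and $S'$ by Proposition~\ref{prop.positive}. Then $\widetilde h_1$
is the constant $1$. By continuity, $\widetilde h_\lambda$ is strictly positive
for some rational $\lambda>1$. The instances $\widetilde D_1$ and
$\widetilde D_\lambda$ have rational entries and the same table $P$. By
Lemma~\ref{lem.invariance} they satisfy \eqref{eqn.scalars} with
$(\alpha,\beta,\gamma)=(1,\lambda^{-1},\lambda)$. So they have the same view,
and $q_T(\widetilde D_\lambda)=\lambda\,q_T(\widetilde D_1)$ by
\eqref{eqn.ratio}.

We check that $q_T(\widetilde D_1)>0$. The table $P$ is positive whenever its
side arguments are edge values whose colors form a tile and its corners lie in
$Z$, whatever the trees may be. Fix any $a\in M$. Then
$\varphi(\kappa)=(\kappa,a,a)$ gives a positive term of $U_T$. In the same way
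a valid block gives a positive term of $\overline B$, and a tile gives a
positive term of $\overline P$.

Finally, multiply all tables of both instances by a common denominator $N$. The
answer to a query with $k$ atoms is multiplied by $N^k$ in both, so the views
remain equal and the answers to $q_T$ remain different.
\end{proof}

\section{Undecidability}\label{sec.undecidable}

Propositions~\ref{prop.yes} and~\ref{prop.no} already reduce the domino problem
to determinacy over bag databases. In this section, we remove the repeated rows
and the large arities from the database, and make the queries connected.

\subsection{Adding a parameter}

Enlarge the arities of $P$ and $H$ to $9$ and $2$. Let $v^\circ$ and
$q_T^\circ$ be obtained from $v$ and $q_T$ by inserting one new variable as the
first argument of every atom. We make it free in $v^\circ$ and bound in
$q_T^\circ$.

\begin{lemma}[Parameters]\label{lem.parameter}
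Propositions~\ref{prop.yes} and~\ref{prop.no} hold for $v^\circ$ and
$q_T^\circ$.
\end{lemma}
\begin{proof}
Slicing by the first argument, an instance $D$ of the new schema is a family
$(D_a)_{a\in V}$ of instances of the old one, and
\[
  v^\circ(D)(a,-)=v(D_a)\qquad\text{and}\qquad
  q_T^\circ(D)=\sum_{a\in V}q_T(D_a).
\]
So Proposition~\ref{prop.yes} applies slice by slice. For
Proposition~\ref{prop.no}, put the counterexample in one slice and empty tables
in all the others.
\end{proof}

\subsection{Migrating to graphs}

Consider the schema with one binary symbol $E$, whose set databases are the
finite directed graphs. We define a migration $\Gamma$ from this schema to that
of $v^\circ$. Put $(k,\ell)=(9,11)$ for $R=P$ and $(k,\ell)=(2,3)$ for $R=H$,
and let
\[
  \Gamma_R(x_1,\dots,x_k)=\sum_{u,y}\;\prod_{j\in\zz/\ell}E(u_j,u_{j+1})\;
  \prod_{i=1}^kE(u_i,x_i)\,E(x_i,y_i)\,E(y_i,x_i).
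\]
In other words, a row is a directed cycle of length $\ell$ with pointers to $k$
values, and each value is marked by a cycle of length $2$.

\begin{lemma}[Every bag database is migrated from a graph]\label{lem.graphs}
For each bag database $D$ there is a directed graph $E_D$, whose vertices
include the values of $D$, such that $\Gamma E_D$ is $D$ extended by zero.
\end{lemma}
\begin{proof}
For each value $a$, take vertices $a,a'$ and edges $a\to a'\to a$. For each row
$R(a_1,\dots,a_k)$, take a new directed cycle on vertices $c_j$,
$j\in\zz/\ell$, and add the edges $c_i\to a_i$ for $1\leq i\leq k$. The
strongly connected components of the resulting graph $E_D$ are exactly these
directed cycles, of lengths $2$, $3$ and $11$.

Consider a nonzero term of $\Gamma_R(E_D)$. The $u_j$ form a closed walk, so
they lie in a component whose length divides $\ell$. This must be the cycle of
a row of $R$, and $u_j=c_{j+b}$ for some $b\in\zz/\ell$. Each $x_i$ lies on a
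closed walk of length $2$, so the edge $u_i\to x_i$ leaves the cycle of the
row. Hence translation by $b$ maps $\{1,\dots,k\}$ into itself. Since $\ell$ is
prime and $0<k<\ell$, this forces $b=0$. Then $x_i=a_i$ and $y_i=a_i'$.
Conversely, each row gives one such term, and that term equals $1$.
\end{proof}

This completes the preparation for:

\begin{theorem}[Undecidability of bag determinacy]\label{thm.main}
There is a connected conjunctive query $\widehat v$ over one binary relation,
with $33$ free variables, such that the set of connected Boolean conjunctive
queries determined by $\widehat v$ over set databases is $\Pi^0_1$-complete.
The same holds over bag databases. In particular, determinacy of conjunctive
queries under bag semantics is undecidable.
\end{theorem}
\begin{proof}
Failure of determinacy is recursively enumerable, by searching through pairs of
finite databases. For hardness, put
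\[
  \widehat v=v^\circ\tri\Gamma\qquad\text{and}\qquad
  \widehat q_T=q_T^\circ\tri\Gamma.
\]
The view $\widehat v$ does not depend on $T$, and $\widehat q_T$ is computable
from $T$. Both are connected, since each copy of $\Gamma_R$ is connected and
contains the parameter. By Theorem~\ref{thm.berger} and
Remark~\ref{rem.padding}, it suffices to show, for $T$ with a valid block, that
$\widehat v$ determines $\widehat q_T$ exactly when $T$ tiles the plane.

Suppose that $T$ tiles the plane and that instances $E,E'$ satisfy
$\widehat v(E)=\widehat v(E')$. By Lemma~\ref{lem.subst},
$v^\circ(\Gamma E)=v^\circ(\Gamma E')$. By Lemma~\ref{lem.parameter},
$q_T^\circ(\Gamma E)=q_T^\circ(\Gamma E')$, which says that
$\widehat q_T(E)=\widehat q_T(E')$.

Suppose that $T$ does not tile the plane. Lemma~\ref{lem.parameter} gives bag
databases $D,D'$ that agree on $v^\circ$ and differ on $q_T^\circ$. By
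Lemmas~\ref{lem.subst} and~\ref{lem.graphs}, the directed graphs $E_D$ and
$E_{D'}$ agree on $\widehat v$ and differ on $\widehat q_T$.
\end{proof}

\begin{remark}[Sums as well as counts]
The proof gives determinacy over all instances in one case, and a
counterexample among set databases in the other. So the problem is undecidable
over every class in between. This covers, for instance, queries that sum
products of nonnegative rational or real attributes.
\end{remark}

\subsection{Conclusion}

Aggregating a grid by cells and by vertices gives two ways to compute a growth
rate, and they constrain one another in every database satisfying our query
exactly when a tile set tiles the plane. As a result, bag determinacy has no
sound and complete recursively enumerable proof system, and there is no
computable bound on the size of a smallest counterexample. Both statements hold
for a single fixed view. This contrasts with the Boolean case, where connected
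views determine a connected query only if it is one of them
\cite[Corollary~33]{KMO}.

We have not tried to minimize the number of free variables in the view, and we
do not know the least number for which determinacy is undecidable. Our argument
needs overlapping copies of a view to form a grid, and we do not see how to
arrange that with one or two free variables. The cases of unary and binary
views seem the natural ones to examine next.

\end{document}
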